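\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\W{\mathcal W}
\def\E{\mathcal E}
\def\Ot{\mathcal O}
\def\T{\mathbf T}
\def\wt{\langle\cdot\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Properness of the $2$-adic Eigencurve.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The eigencurve $\E$ of Coleman and Mazur~\cite{CM} is a rigid curve over
weight space $\W$, whose points are the overconvergent eigenforms with
non-zero $U$-eigenvalue. Coleman and Mazur asked whether this eigenvalue
can tend to zero at the centre of an analytic family over a punctured
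disc. For $p=2$ and tame level~1, Buzzard and Calegari~\cite{BC} showed
that it cannot:
\begin{quote}
A morphism from the punctured unit disc to $\E$ extends across the
puncture whenever its projection to $\W$ does.
\end{quote}
We give a short proof of their theorem (Theorem~\ref{main} below), by a
single argument which applies at every weight.

The proof in~\cite{BC} estimates the entries of explicit infinite matrices
near the centre of $\W$, in several cases and for two different twists.
Near the boundary it relies on the description of $\E$ by Buzzard and
Kilford~\cite{BK}. For general $p$ and tame level, Calegari~\cite{Cal}
treated integral weights, and Diao and Liu~\cite{DL} treated all weights
using $p$-adic Hodge theory in families; Zhu~\cite{Zhu} has adapted their
method to Hilbert modular forms. Ye~\cite{Ye} gave a proof without Galois
representations. She extends Pilloni's modular sheaves by computing
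Hodge--Tate maps, and near the boundary she uses the halo theorem of Ren
and Zhao~\cite{RZ}. (The preprint~\cite{Fl} considers tame level~1 and
$p\geq5$, but applies in arbitrary weight a lemma which is proved
in~\cite{BC} only in integral weight.) We treat only $p=2$ and tame
level~1, but we need no matrices, no Hodge theory, no modular sheaves and
no information about the boundary. Apart from classical modular forms and
function theory on discs and annuli, we use only the construction of $\E$
and the properties of the Eisenstein family on which it rests.

The idea is to avoid computing how far anything overconverges. Suppose
that a finite slope family tends to a form $G$ with $UG=0$. Let $E$ be
the Eisenstein series of the same weight as $G$, and put
$e=E(q^2)/E(q)$ and $\Phi_0=G/E$. If $e$ is \emph{meromorphic} out to a
distance $r$ from the ordinary locus, then analytic continuation in the
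family shows that $\Phi_0$ is meromorphic out to distance $2r$. But $G$ is
an odd function of $q$, and $UE=E$, so
$$2e=1-\Phi_0(q)/\Phi_0(-q).$$
Hence $e$ is itself meromorphic out to distance $2r$, and we may repeat
the argument. Eventually $G(q^2)/G(q)$ extends so far that $G$ is forced to
be a classical meromorphic form, and an automorphism of $X_0(4)$ of order
three gives $G=-G$.

Several ingredients are borrowed. The plan of playing the overconvergence
of a limit of finite slope forms against that of a form killed by $U$ is
from~\cite{BC}, as are the operator $W$, the twist by powers of an eta
quotient, and the use of the maximum principle to reach the puncture.
Twisting $U$ into weight zero is Coleman's device~\cite{Col}; for
continuation by means of $U$ see~\cite{Bu03}. As in~\cite{Cal}, we use
the explicit twist in the family only for the small variation of the
weight around the puncture. The new points are the doubling argument
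above (Proposition~\ref{limit}) and a criterion for the kernel of $U$
which is the same in all weights (Theorem~\ref{kernel}).

\section{Definitions}

Throughout, $L$ is a complete valued extension of $\C_2$, with $|2|=1/2$.
On $L((q))$ we have the operator $U(\sum c_nq^n)=\sum c_{2n}q^n$ and the
ring homomorphisms $Vg=g(q^2)$ and $Wg=g(-q)$. They satisfy
$$U(g_1\,Vg_2)=g_2\,Ug_1,\qquad UVg=g,\qquad g+Wg=2VUg.$$
For $g\in1+qL[[q]]$ and $s\in L$, we define $g^s$ by the binomial series.
Put
$$f=q\prod_{n\geq1}(1+q^n)^{24},\qquad
x=q\prod_{n\geq1}\left(\frac{1-q^{4n}}{1-q^n}\right)^8,\qquad
\lambda=\prod_{n\geq1}\left(\frac{1+q^{2n-1}}{1-q^{2n-1}}\right)^8,$$
$$\Theta=\prod_{n\geq1}\left(\frac{1-q^n}{1+q^n}\right)^4,\qquad
H=\Theta^2.$$
The following facts are classical. The functions $f$ and $x$ generate the
function fields of $X_0(2)$ and $X_0(4)$ respectively. The form $\Theta$
has weight~2 on $\Gamma_0(4)$. The form $H$ has weight~4 on $\Gamma_0(2)$,
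and vanishes only at the pole of $f$. Jacobi's quartic identity says that
$\lambda=1+16x$. Comparing products, we find
\begin{equation}\label{ids}
f=x\lambda,\qquad Vf=x^2/\lambda,\qquad W\lambda=1/\lambda,\qquad
VH=\lambda H,\qquad WH=\lambda^2H.
\end{equation}
In particular $Wx=-x/\lambda$, and so
\begin{equation}\label{sym}
x+Wx=16Vf,\qquad x\cdot Wx=-Vf.
\end{equation}

For rational $r\geq0$ let $D_r$ be the disc $|f|\leq2^r$. Since
$j=(1+256f)^3/f$, for $r<8$ this is the neighbourhood $|j|\geq2^{-r}$ of
the ordinary locus $D_0$. Its ring of functions over $L$ is
$$A_r(L)=\Bigl\{\sum_{i\geq0}b_if^i\;:\;b_i\in L,\ |b_i|2^{ri}\to0\Bigr\},
\qquad\Bigl|\sum b_if^i\Bigr|_r=\max_i|b_i|2^{ri}.$$
We view $A_r(L)$ inside $L[[q]]$. As $\Z[[f]]=\Z[[q]]$, the norm
$|\cdot|_0$ is also the supremum norm on $q$-expansion coefficients. Let
$$K_r(L)=\{g/Q\;:\;g\in A_r(L),\ 0\neq Q\in\C_2[f]\}\subset L((q)).$$
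Note that the denominators have coefficients in $\C_2$, whatever $L$ is.
We omit $L$ from the notation when $L=\C_2$. By Weierstrass preparation
$K_r$ is the fraction field of $A_r$, that is, the field of meromorphic
functions on $D_r$.

A \emph{weight} over $L$ is a continuous character
$\kappa:\Z_2^\times/\{\pm1\}\to L^\times$. The coordinate $w=\kappa(5)-1$
identifies the space $\W$ of weights with the open unit disc. For $s\in L$
with $|s|\leq1$, let $\wt^{4s}$ be the weight sending $5$ to $625^s$.
Taking logarithms shows that these are exactly the weights with
$|w|\leq1/16$.

Let $E_\kappa$ be the $2$-deprived Eisenstein series of weight $\kappa$
with constant term~1. We use the following standard properties
(see~\cite{Serre} and~\cite[\S2.2]{CM}, and also~\cite{Bu07,BK} for $p=2$).
\begin{itemize}
\item[(E1)] The $E_\kappa$ are the specialisations of a single series in
$1+wq\Z_2[[w,q]]$, and $UE_\kappa=E_\kappa$. In even integral weight
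$k\geq4$ one obtains a classical form $E_k$ on $\Gamma_0(2)$.
\item[(E2)] The family $E_\kappa/VE_\kappa$ is overconvergent over every
affinoid in $\W$ \cite[Proposition~2.2.7]{CM}. In particular, for each
weight $\kappa$ over $L$ there is an $r>0$ with
$E_\kappa/VE_\kappa\in A_r(L)$.
\end{itemize}
Following Coleman, an \emph{overconvergent form of weight $\kappa$} is an
element of $E_\kappa A_r(L)$ for some $r>0$.

\section{The operators $U$, $V$ and $W$ on meromorphic functions}

This section contains the only estimates on these operators that we need.

\begin{lemma}\label{ops}
Let $0\leq r\leq2$.
\begin{enumerate}
\item[(a)] The function $x$ identifies $D_r$ with the disc $|x|\leq2^r$.
If $s\in L$ and $|s|\leq1$, then $\lambda^s\in A_r(L)$ and
$|\lambda^s-1|_r<1$.
\item[(b)] We have $WK_r\subseteq K_r$ and $VK_{2r}\subseteq K_r$.
\item[(c)] The operator $U$ maps $A_r(L)$ to $A_{2r}(L)$ with norm at
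most~$1$, and maps $K_r(L)$ to $K_{2r}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The substitution $f=x+16x^2$ has an inverse $x\in f\Z[[16f]]$, and
both preserve the disc of radius $2^r$. In
$\lambda^s=\sum\binom si(16x)^i$ we have $|\binom si|\leq2^i$ and
$|16x|_r\leq1/4$.

(b) We have $|Wx|_r=|x/\lambda|_r=2^r$ and
$|Vf|_r=|x^2/\lambda|_r=2^{2r}$. So $WA_r\subseteq A_r$ and
$VA_{2r}\subseteq A_r$, and we pass to fraction fields.

(c) We have $U1=1$, and $Ux=8f$ by~\eqref{sym}. The relation
$x^2=(1+16x)Vf$ gives
$$U(x^{i+2})=f\cdot\bigl(U(x^i)+16U(x^{i+1})\bigr).$$
By induction $U(x^i)$ is a polynomial in $f$ with
$|U(x^i)|_{2r}\leq2^{ri}$, which by~(a) proves the first assertion. If
$0\neq Q\in\C_2[f]$, then $Q\cdot WQ$ is a symmetric polynomial in $x$ and
$Wx$. By~\eqref{sym} it equals $VQ_1$ for some $Q_1\in\C_2[f]$. So for
$g\in A_r(L)$ we have $U(g/Q)=U(g\,WQ)/Q_1\in K_{2r}(L)$.
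\end{proof}

\section{Products of Eisenstein series}

We need to know that weights multiply as expected, and that $H^s$ has
weight $\wt^{4s}$. Statements of this kind are well known
(compare~\cite[\S B4]{Col}), but we deduce ours directly from (E1) and
(E2). The second half of the proof is the usual argument that ordinary
forms overconverge.

\begin{lemma}\label{product}
Let $\kappa$ be a weight over $L$, let $n\geq1$, and let $s\in L$ with
$|s|\leq1$. Put $\kappa'=\kappa^n\wt^{4s}$. Then
$g=E_{\kappa'}/(E_\kappa^nH^s)$ lies in $A_r(L)$ for some $r>0$.
\end{lemma}

\begin{proof}
Write $g=\sum b_if^i$. We first show that $b_i\to0$. Regard $w$ and $u=2s$
as variables. Since $H\equiv625\equiv1\pmod{16}$ and
$16^i\binom si\in4^i\Z_2[u]$, property (E1) shows that the $b_i$ lie in the
compact ring $\Lambda=\Z_2[[w,u]]$. For an integer $k\geq1$ the quotient
$E_{4k}/H^k$ is a polynomial in $f$ congruent to~1 modulo~2, and so is a
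unit of $A_0$. Hence $b_i\to0$ at each point $(w,u)=(625^k-1,2l)$ with
$k,l\in\Z_{\geq1}$. Any limit point of $(b_i)$ in $\Lambda$ vanishes at
all these points, and is therefore zero. By compactness $b_i\to0$ in
$\Lambda$. Specialising to the given $\kappa$ and $s$, we obtain
$g\in A_0(L)$.

Now put
$$c=Vg/g=(E_\kappa/VE_\kappa)^n\,(E_{\kappa'}/VE_{\kappa'})^{-1}\,\lambda^{-s}.$$
By (E1) each Eisenstein quotient is at distance less than~1 from~1 for
$|\cdot|_0$. By (E2) and continuity in $r$, the same holds for
$|\cdot|_r$, for some $0<r\leq2$. So $c\in A_r(L)$ and $|c|_r\leq1$. The
operator $T:h\mapsto U(ch)$ fixes $g$, and for $0\leq\rho\leq r$ it maps
$A_\rho(L)$ to $A_{2\rho}(L)$ with norm at most~1. Let $P\in L[f]$ be a
truncation of $g$. From $g=T^mP+T^m(g-P)$ we get
$$|b_i|\leq\max\bigl\{2^{-ri}|P|_{r/2^m},\ |g-P|_0\bigr\}.$$
Letting first $m$ and then the length of the truncation tend to infinity
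gives $|b_i|\leq2^{-ri}|g|_0$. Thus $g\in A_{r/2}(L)$.
\end{proof}

\section{Forms killed by $U$}

We measure the overconvergence of a form $G$ by that of the function
$VG/G$, which involves no choice of twist.

\begin{theorem}\label{kernel}
Let $G=q+\cdots$ be an overconvergent form of any weight $\kappa$ over
$\C_2$, with $UG=0$. Then $VG/G\notin K_2$.
\end{theorem}

\begin{remark}
The radius is sharp. For $G=\eta(2\tau)^{12}$ we have
$VG/G=x\lambda^{-1/2}$, which lies in $A_r$ for all $r<2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{kernel}]
Suppose that $c=VG/G$ lies in $K_2$. Since $UG=0$ we have $WG=-G$. If
$n\geq2$ is a sufficiently large power of~2, then $\kappa^n=\wt^{4s}$ with
$|s|\leq1$. Put $\Psi=G^n/H^s$, so that
\begin{equation}\label{frob}
V\Psi=c^n\lambda^{-s}\Psi.
\end{equation}
The Eisenstein series of trivial weight is~1, so Lemma~\ref{product},
with $-s$ in place of $s$, shows that $\Psi\in K_r$ for some $r>0$. By
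\eqref{frob} we have $\Psi=U(c^n\lambda^{-s}\Psi)$, and repeated use of
Lemma~\ref{ops}(c) gives $\Psi\in K_4$.

\medskip\noindent
\emph{Step 1: the order of $\Psi$ at every point of $D_4$ is divisible by
$n$.}
Let $S\subset D_4$ be the finite set where this fails. As
$\Psi=q^n+\cdots$, we have $0\notin S$. The map $V:K_4\to K_2$ is pullback
along the map $\pi:D_2\to D_4$ which sends $x$ to the point
$f=x^2/(1+16x)$. The fibre of $\pi$ over a point $f=z$ with
$0<|z|\leq16$ is given by $x^2-16zx-z=0$. Both roots satisfy $|x|\leq4$.
They are distinct, because the discriminant is $4z(1+64z)$ and $|64z|<1$.
So $z$ has two preimages $y\in D_2\subset D_4$, and $\pi$ is unramified at
both. Since $\lambda^{s}$ is a unit on $D_2$, equation~\eqref{frob} gives
$$\ord_z\Psi=\ord_yV\Psi\equiv\ord_y\Psi\pmod n.$$
Hence $\pi^{-1}(S)\subseteq S$. So $2\#S\leq\#S$, and $S$ is empty.

\medskip\noindent
\emph{Step 2: $G\in\Theta^k\,\C_2(\lambda)$ for some $k\in\Z$.}
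We have $\C_2((q))=\C_2((\lambda-1))$, and $W$ is the substitution
$\lambda\mapsto1/\lambda$. A meromorphic function on the disc
$|\lambda|\leq1$, or on the connected affinoid $|\lambda|=1$, is determined
by its expansion at $\lambda=1$, and we identify it with this expansion.
Since $f=\lambda(\lambda-1)/16$,
\begin{equation}\label{sigma}
\text{every element of $K_4$ is meromorphic on $|\lambda|\leq1$ and
invariant under $\lambda\mapsto1-\lambda$.}
\end{equation}
Thus $\mu=\Psi(\lambda)/\Psi(1/\lambda)$ is meromorphic on $|\lambda|=1$.
As $W(G^n)=G^n$, its expansion at~1 is $W(H^s)/H^s=\lambda^{2s}$, and so
$\lambda\,d\mu/d\lambda=2s\mu$. This equation shows that $\mu$ has no
poles, since differentiation raises the order of a pole. So $\mu$ is a
Laurent series in $\lambda$, and the same equation now forces
$\mu=\lambda^m$ with $m=2s\in\Z$.

The formula $\Psi(\lambda)=\lambda^m\Psi(1/\lambda)$ continues $\Psi$ to a
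meromorphic function on the whole projective line, so
$\Psi\in\C_2(\lambda)$. By Step~1 and this formula, its order at every
finite point is divisible by $n$. Hence $\Psi=P^n$ with
$P\in\C_2(\lambda)$. Then $\lambda^m=(P/WP)^n$, so $m=nk$ for an integer
$k$. Finally $G^n=\Theta^m\Psi=(\Theta^kP)^n$, so $G$ is a constant
multiple of $\Theta^kP$.

\medskip\noindent
\emph{Step 3: the contradiction.}
(This step is a variant for $p=2$ of the integral weight argument
of~\cite[Lemma~6.13]{BC}.) Let $J=q\,dj/dq$, a meromorphic modular form of
weight~2 and level~1. Then $\Theta$, $VJ$ and $V^2J$ all have weight~2 on
$\Gamma_0(4)$, so their ratios lie in $\Q(\lambda)$. By Step~2 the function
$g=G/(VJ)^k$ lies in $\C_2(\lambda)\subset K_2$. Therefore
$$Vg=c\,g\,(VJ/V^2J)^k\in K_2,\qquad\text{and so}\qquad g=UVg\in K_4.$$
By~\eqref{sigma} we have $g(1-\lambda)=g(\lambda)$. On the other hand
$g(1/\lambda)=-g(\lambda)$, because $WG=-G$ and $W$ fixes $VJ$. Hence
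$g(1-1/\lambda)=-g(\lambda)$. But $\lambda\mapsto1-1/\lambda$ has order
three, so $g=-g$. This is impossible, as $G\neq0$.
\end{proof}

\section{Recollections on the eigencurve}

From now on $\E$ is the $2$-adic eigencurve of tame level~1 over $\C_2$.
In weight $\kappa$, the Hecke operator $T_n$ sends $\sum c_mq^m$ to the
series whose $m$th coefficient is
\begin{equation}\label{hecke}
\sum_{d\mid(m,n),\ d\text{ odd}}\kappa(d)d^{-1}c_{mn/d^2};
\end{equation}
in particular $T_2=U$. We use two features of the construction of $\E$
in~\cite[\S\S5--7]{Bu07}.
\begin{itemize}
\item[(C1)] The curve $\E$ is admissibly covered by affinoids $\Sp\T$ of
the following kind. There are an affinoid $Y\subset\W$ and a finitely
generated Hecke-stable direct summand $N$ of the Banach $\Ot(Y)$-module of
overconvergent forms over $Y$ of some radius, such that $U$ is invertible
on $N$. The ring $\T$ is the $\Ot(Y)$-algebra of endomorphisms of $N$
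generated by the $T_n$. The $T_n$ glue to functions on $\E$.
\item[(C2)] The weight and $1/T_2$ define a finite morphism from $\E$ to
the spectral curve of $U$, which is a closed analytic subspace of
$\W\times\A^1$.
\end{itemize}

\begin{lemma}\label{points}
Let $\T\to L$ be a continuous homomorphism of $\C_2$-algebras, with $\T$
as in {\rm(C1)}. Let $\kappa$ be the resulting weight and $a_n$ the image
of $T_n$. Then $|a_n|\leq1$ for all $n$. If $a_2\neq1$, then
$F=\sum_{n\geq1}a_nq^n$ is an overconvergent form of weight $\kappa$, and
$UF=a_2F$.
\end{lemma}

\begin{proof}
The $\T$-module $N$ is faithful and finitely generated, so
$N\otimes_\T L\neq0$. This is a quotient of $N\otimes_{\Ot(Y)}L$, which is
a finite-dimensional space of overconvergent forms of weight $\kappa$.
The latter therefore contains a non-zero form $\sum c_mq^m$ on which each
$T_n$ acts by $a_n$. The $c_m$ are bounded, and by~\eqref{hecke} the
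operator $T_n$ does not increase $\sup|c_m|$. Hence $|a_n|\leq1$. Formula
\eqref{hecke} also gives $c_n=a_nc_1$ for $n\geq1$, and $c_0=a_2c_0$. If
$a_2\neq1$, our form is therefore $c_1F$ with $c_1\neq0$.
\end{proof}

\section{Every puncture can be filled}

Let $R=\C_2\langle t\rangle$, let $B=\Sp R$ be the closed unit disc, and
put $B^\times=B\setminus\{0\}$. In this section $L$ is the completion of
the fraction field of $R$ for the Gauss norm. This lets us treat a family
of forms as a single form over $L$.

For $\Phi\in R[[q]]$, write $\Phi_0\in\C_2[[q]]$ for its value at $t=0$.
Since $|b(0)|\leq|b|$ for $b\in R$, if $\Phi\in A_r(L)$ then
$\Phi_0\in A_r$. Applying this to $Q\Phi$ with $Q\in\C_2[f]$, we see that
\begin{equation}\label{special}
\Phi\in R[[q]]\cap K_r(L)\quad\Longrightarrow\quad\Phi_0\in K_r.
\end{equation}

\begin{prop}\label{limit}
Let $\kappa_0$ be a weight over $\C_2$, and let $s\in R$ satisfy
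$|s|\leq1$ and $s(0)=0$. Suppose that $F=q+\cdots\in R[[q]]$ is an
overconvergent form of weight $\kappa_0\wt^{4s}$ over $L$, and that
$UF=aF$ with $0\neq a\in R$. Then $a(0)\neq0$.
\end{prop}

\begin{proof}
Put $E=E_{\kappa_0}$, $e=VE/E$ and $\Phi=F/(EH^s)\in R[[q]]$. By (E2) and
Lemma~\ref{product}, if $r$ is a sufficiently small power of~2 then
$e\in K_r$ and $\Phi\in A_r(L)$. In particular $F_0=E\Phi_0=q+\cdots$ is an
overconvergent form of weight $\kappa_0$. Since
$F=e^{-1}\lambda^{-s}\Phi\cdot V(EH^s)$, and $a$ is invertible in $L$, the
equation $UF=aF$ reads
\begin{equation}\label{up}
\Phi=a^{-1}U(e^{-1}\lambda^{-s}\Phi).
\end{equation}

Suppose that $a(0)=0$. Then $UF_0=0$, so $WF_0=-F_0$, and hence
$WE/E=-\Phi_0/W\Phi_0$. Also $E+WE=2VUE=2VE$. Dividing by $E$ gives
\begin{equation}\label{back}
2e=1-\Phi_0/W\Phi_0.
\end{equation}
Assume now that $r\leq2$ and that
$$(*_r)\qquad e\in K_r\quad\text{and}\quad\Phi\in K_r(L).$$
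As $K_r$ is a field, \eqref{up} and Lemma~\ref{ops}(a),(c) give
$\Phi\in K_{2r}(L)$. So $\Phi_0\in K_{2r}$ by~\eqref{special}. If
$r\leq1$, then \eqref{back} and Lemma~\ref{ops}(b) give $e\in K_{2r}$, so
that $(*_{2r})$ holds. By induction $(*_2)$ holds, and therefore
$e\in K_2$ and $\Phi_0\in K_4$. But then Lemma~\ref{ops}(b) shows that
$$VF_0/F_0=e\cdot V\Phi_0/\Phi_0\in K_2,$$
contrary to Theorem~\ref{kernel}.
\end{proof}

The theorem of Buzzard and Calegari follows.

\begin{theorem}\label{main}
Let $\phi:B^\times\to\E$ be a morphism whose composite with $\E\to\W$ is
the restriction of a morphism $\psi:B\to\W$. Then $\phi$ is the
restriction of a morphism $B\to\E$.
\end{theorem}

\begin{proof}
A bounded function $\sum_{i\in\Z}b_it^i$ on $B^\times$ lies in $R$, since
$|b_i|\rho^i$ must remain bounded as $\rho\to0$. By Lemma~\ref{points},
applied at the $\C_2$-points of $B^\times$, the functions $a_n=\phi^*T_n$
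therefore lie in $R$. We have $a_1=1$, and $a_2$ has no zero on
$B^\times$.

Suppose that $a_2(0)=0$, and put $\kappa_0=\psi(0)$. After replacing
$\phi(t)$ by $\phi(16t)$, we may assume that $\psi^*(1+w)/\kappa_0(5)$ is
congruent to~1 modulo~16. It then equals $625^s$, where $s\in R$,
$|s|\leq1$ and $s(0)=0$. The affinoid $|t|=1$ has a finite rational cover
by sets $X_i=\{|g_i|\geq|g_l|\text{ for all }l\}$, each of which $\phi$
maps into some $\Sp\T$. If $g_i$ has the largest Gauss norm, then the
inclusion $\C_2\langle t,t^{-1}\rangle\to L$ extends continuously to
$\Ot(X_i)$. We obtain a homomorphism $\T\to L$ of weight
$\kappa_0\wt^{4s}$ which sends $T_n$ to $a_n$. In $L$ we have $a_2\neq0$,
and $a_2\neq1$ because $a_2(0)=0$. By Lemma~\ref{points}, the series
$\sum a_nq^n$ satisfies the hypotheses of Proposition~\ref{limit} with
$a=a_2$. So $a_2(0)\neq0$, a contradiction.

Thus $a_2\in R^\times$. We conclude by finiteness over the spectral curve,
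as in~\cite{Zhu}. By (C2) the morphism $\E\to\W\times\A^1$ is finite. Its
pullback along $(\psi,1/a_2):B\to\W\times\A^1$ is therefore an affinoid
$B'$, and $\phi$ factors through a morphism $B^\times\to B'$. Functions on
an affinoid are bounded, so the homomorphism $\Ot(B')\to\Ot(B^\times)$
takes values in $R$. This gives the required extension $B\to B'\to\E$.
\end{proof}

\end{document}
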